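# A Polyakov formula for arbitrary corners and a Brunn–Minkowski inequality for the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit Polyakov formula for conformal changes of metric that alter corner angles. It holds for all positive angles, curved sides and variable curvature. We then compute the second variation of the Dirichlet determinant on convex polygons with given angles, and show that $(\det\Delta)^{-1/(2\zeta(0))}$ is convex under Minkowski addition. It follows that the Aldana–Rowlett conjecture holds for all equiangular $n$-gons, and for all convex $n$-gons of inradius at least a constant $\rho_n$. Without restriction it fails for every $n$ and every area. We also deduce Bean's conjecture on binary forms.

## 1. Known results and new results

Throughout, $\Delta$ is the Friedrichs Dirichlet Laplacian, $\zeta$ is its spectral zeta function, and $\det=e^{-\zeta'(0)}$. We write $\zeta_R$ for Riemann's zeta function and $\gamma$ for Euler's constant.

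Aldana and Rowlett [AR] studied the derivative of $\log\det$ with respect to the angle of a convex Euclidean sector. The strongest later results that I know are these.

- Aldana, Kirsten and Rowlett [AKR] computed the determinant of a sector. They also proved a Polyakov formula on curvilinear polygons, which Krusell [Kr] extended to all positive angles. In these formulas the conformal factor is smooth, so the angles cannot change.
- Kalvin [K1] allowed cone angles to change, but only at interior points.
- Kalvin [K2] expressed the Dirichlet and Neumann determinants through the determinant of the double, for constant curvature and geodesic sides. This proves the polygon formula of Aurell and Salomonson [AS]. A first variation formula for polygons is given in [KK].

Aldana and Rowlett also conjectured that the regular $n$-gon maximizes the determinant among convex $n$-gons of given area, and they proved this among rectangles. Kalvin [K2] showed that regular polygons are stationary points. For triangles he obtained local extremality results and showed that the determinant is unbounded at fixed area.

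### The Polyakov formula

Let $M$ be a compact connected Riemann surface with nonempty boundary. Mark points $p_1,\dots,p_n\in\partial M$, and choose an upper half-disc coordinate $z$ centred at each. Call a conformal metric $g$ *admissible* if it is smooth on $M\setminus\{p_j\}$ and, near each $p_j$,

$$g=e^{2\kappa_j+2\psi_j}|z|^{2\alpha_j-2}|dz|^2,\qquad \nabla^i\psi_j=O(|z|^{\delta-i})\quad(i\ge0),\tag{1}$$

with constants $\alpha_j>0$, $\kappa_j\in\mathbb R$ and $\delta>0$. The angle at $p_j$ is $\pi\alpha_j$.

Curvilinear polygons with smooth sides in smooth surfaces are admissible. Indeed, the conformal map onto such a corner has an asymptotic expansion in powers and logarithms, with leading term $cz^\alpha$, which may be differentiated termwise [W].

Let $\omega_g=K_g\,dA+k_g\,dl$ be the measure given by Gaussian curvature in the interior and geodesic curvature on the boundary, with no atoms at the corners. Put

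$$\mu(x)=\log\Gamma(x)-(x-\tfrac12)\log x+x-\tfrac12\log2\pi-\tfrac1{12x},$$

so that $\mu(x)=O(x^{-3})$ as $x\to\infty$. Define

$$E(\alpha)=\Big(\frac1\alpha-1\Big)\Big(\frac{1-\log2}{12}-\zeta_R'(-1)\Big)+(\alpha-1)\Big(\frac{\gamma-\log2}{12}-\frac1{24}\Big)+\sum_{k\ge1}\big(\mu(k/\alpha)-\mu(k)\big).$$

**Theorem 1.** *Let $g_0$ and $g_1=e^{2\sigma}g_0$ be admissible, with corner data $(\alpha_{0j},\kappa_{0j})$ and $(\alpha_{1j},\kappa_{1j})$. Their zeta functions are regular at $0$, and*

$$\begin{aligned}\log\frac{\det\Delta_{g_0}}{\det\Delta_{g_1}}={}&\frac1{12\pi}\int_M\sigma\,d(\omega_{g_0}+\omega_{g_1})+\frac1{4\pi}\int_{\partial M}(k_{g_1}dl_{g_1}-k_{g_0}dl_{g_0})\\&+\sum_j\Big[\frac{1-\alpha_{0j}\alpha_{1j}}{12}\Big(\frac{\kappa_{1j}}{\alpha_{1j}}-\frac{\kappa_{0j}}{\alpha_{0j}}\Big)+E(\alpha_{1j})-E(\alpha_{0j})\Big].\end{aligned}$$

When the angles do not change, this is the formula of [AKR, Kr]. Section 3 recovers the sector and polygon formulas from it.

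### Convexity and extremal polygons

Fix $\alpha_1,\dots,\alpha_n\in(0,1)$ with $\sum(1-\alpha_j)=2$. Let $\mathcal P(\alpha)$ be the set of convex polygons with consecutive angles $\pi\alpha_j$ and fixed side directions, modulo translations. Side lengths identify $\mathcal P(\alpha)$ with an open convex cone in a vector space of dimension $n-2$. Addition in this cone is Minkowski addition. Put

$$N=\sum_j(\alpha_j^{-1}-\alpha_j)=24\,\zeta_P(0).$$

**Theorem 2.** *For $P,Q\in\mathcal P(\alpha)$,*

$$\det(P+Q)^{-12/N}\le\det(P)^{-12/N}+\det(Q)^{-12/N},$$

*with equality if and only if $P$ and $Q$ are homothetic.*

For a convex $n$-gon $P$, let $R_L$ be the regular $n$-gon with the same perimeter, and $R_A$ the one with the same area.

**Theorem 3.** *Let $n\ge3$.*

*(a) On each $\mathcal P(\alpha)$, the determinant has exactly one maximizer of given perimeter and exactly one of given area.*

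*(b) If $P$ is equiangular and not regular, then $\det P<\det R_L\le\det R_A$.*

*(c) There is $\rho_n<\infty$ such that the same inequalities hold for every nonregular convex $n$-gon of inradius at least $\rho_n$.*

*(d) For every $A>0$, the determinant is unbounded above on convex $n$-gons of area $A$.*

The case $n=4$ of (b) contains the rectangle theorem of [AR]. The case $n=3$ of (d) is in [K2]. We do not compute $\rho_n$.

**Corollary 4 (Bean's conjecture).** *Let $F$ be a complex binary form of degree $n\ge3$ with discriminant $D_F\ne0$. Then*

$$|D_F|^{1/(n(n-1))}\operatorname{Area}\{(x,y)\in\mathbb R^2:|F(x,y)|\le1\}\le2\pi\,n^{1/(n-1)}\frac{\Gamma(1-2/n)}{\Gamma(1-1/n)^2}.$$

*Equality holds for $F=\prod_{k=1}^n\big(x\sin\frac{k\pi}n-y\cos\frac{k\pi}n\big)$.*

Bean proved this for $n=3,4$ and conjectured it in general [B1, B2]; see also [BL]. I know of no earlier proof for all $n$.

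## 2. Heat traces with logarithmic weights

Write $h(t,x)$ for the diagonal of the heat kernel. With $\partial_n$ the outer normal derivative, set

$$\mathcal L_t(f)=\frac1{4\pi t}\int f\,dA-\frac1{8\sqrt{\pi t}}\int_{\partial}f\,dl+\frac1{12\pi}\int f\,d\omega+\frac1{8\pi}\int_{\partial}\partial_nf\,dl.$$

This expression is unchanged when the metric and $t$ are multiplied by the same constant. We use three standard facts.

**(H1) The smooth expansion** [Gr, BG]. On a smooth compact surface with boundary,

$$\operatorname{Tr}(fe^{-t\Delta})=\mathcal L_t(f)+O(\sqrt t),\qquad 0<t\le1.$$

The remainder is uniform for metrics in a $C^\infty$-compact set and weights in a $C^\infty$-bounded set.

**(H2) A pointwise bound.** Fix a smooth conformal metric $g_*$ on $M$. The Green function $\mathcal G$ of $M$ is conformally invariant and is $O(1+|\log\operatorname{dist}_*|)$. It dominates the Green function of every subdomain. For admissible $g$, the density $dA_g/dA_*$ lies in $L^p$ for some $p>1$. Hence, on $M$ or any subdomain, the eigenvalues $\lambda_k$ and normalized eigenfunctions $\phi_k$ satisfy

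$$h(t,x)\le t^{-2}\sum_k\lambda_k^{-2}\phi_k(x)^2\le t^{-2}\int_M\mathcal G(x,y)^2dA_g(y)\lesssim t^{-2}.$$

The constant does not increase when the metric is scaled down. On a flat infinite wedge, $h\le1/(4\pi t)$.

**(H3) Locality.** Suppose two surfaces agree on a ball $B(x,d)$, including its part of the boundary, where $d\le1$. Suppose both satisfy $h(t,x)\lesssim t^{-2}$ for $t\le1$. Then, for $t\le d^2$ and every $i$, their values $h(t,x)$ differ by $O(d^{-6}(t/d^2)^i)$.

To see this, follow [CGT] and write

$$e^{-t\Delta}=(4\pi t)^{-1/2}\int e^{-\tau^2/4t}\cos(\tau\sqrt\Delta)\,d\tau.$$

Insert a cutoff equal to $1$ for $|\tau|\le d/4$ and supported in $|\tau|\le d/2$. The cut-off parts agree at $(x,x)$ by finite propagation speed. The remaining spectral multiplier is $O((t/d^2)^i(1+d^2\lambda)^{-3})$. Finally, $(1+\Delta)^{-3}(x,x)=\frac12\int_0^\infty t^2e^{-t}h(t,x)\,dt$ is bounded.

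### The exact wedge

On the flat wedge of angle $\pi\alpha$, separation of variables gives

$$\int_0^{\pi\alpha}h(t,r,\theta)\,d\theta=\frac1{2t}e^{-r^2/2t}\sum_{k\ge1}I_{k/\alpha}(r^2/2t).$$

Thus, for a radial weight $f$ with bounded support and at most a logarithmic singularity at the vertex,

$$\int fh\,dA-\mathcal L_t(f)=\int_0^\infty f(y\sqrt t)\,q(y)\frac{dy}y,\tag{2}$$

where

$$q(y)=\frac{y^2}2e^{-y^2/2}\sum_{k\ge1}I_{k/\alpha}(y^2/2)-\frac{\alpha y^2}4+\frac y{4\sqrt\pi}.$$

**Lemma 5.** *We have $q(y)=O(\min(y,1/y))$. The moments $m_i(\alpha)=\int_0^\infty(\log y)^iq(y)\,dy/y$ satisfy*

$$m_0=\frac{\alpha^{-1}-\alpha}{24},\qquad 2m_1-\gamma m_0+2m_0\log\alpha=\alpha E'(\alpha).$$

*Proof.* The bound at $0$ follows from $h\le1/(4\pi t)$. For the bound at infinity, take $r=1$ and $t=y^{-2}$. Comparison with a half-plane or the plane, using (H3), gives

$$h=(4\pi t)^{-1}\big(1-e^{-\operatorname{dist}(x,\partial)^2/t}\big)+O(t^\infty).$$

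Now integrate in $\theta$, using $\int_0^{\theta_0}e^{-y^2\sin^2\theta}d\theta=\sqrt\pi/(2y)+O(y^{-3})$ for small fixed $\theta_0$.

Hence $Q(s)=\int_0^\infty y^{-2s}q(y)\,dy/y$ is holomorphic for $|\operatorname{Re}s|<1/2$. We compute it by the Mellin method of [Ch], using the classical integral

$$\int_0^\infty x^{-s}e^{-x}I_\nu(x)\,dx=\frac{2^{s-1}\Gamma(s-\frac12)\Gamma(\nu+1-s)}{\sqrt\pi\,\Gamma(\nu+s)},\qquad\tfrac12<\operatorname{Re}s<\nu+1.$$

For $1<\operatorname{Re}s<1+1/\alpha$, the transform of the first term of $q$ is therefore

$$\frac{\Gamma(s-\frac12)}{4\sqrt\pi}S(s),\qquad S(s)=\sum_{\nu}\frac{\Gamma(\nu+1-s)}{\Gamma(\nu+s)},$$

where $\nu$ runs over $k/\alpha$, $k\ge1$. Splitting the integrals at $y=1$ shows that $Q$ is the meromorphic continuation of this function.

Put $e(s)=s(s-\frac12)(s-1)/3$. By Stirling's series, the summand of $S$ is

$$\nu^{1-2s}+e(s)\nu^{-1-2s}+T(\nu,s),\qquad T=O(\nu^{-3-2\operatorname{Re}s}).$$

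Direct evaluation gives $T(\nu,0)=0$ and $\partial_sT(\nu,0)=-2\nu\mu'(\nu)$. Thus

$$S(s)=\alpha^{2s-1}\zeta_R(2s-1)+e(s)\alpha^{2s+1}\zeta_R(2s+1)+\sum_\nu T(\nu,s).$$

It follows that $m_0=Q(0)=-S(0)/2=(\alpha^{-1}-\alpha)/24$, and

$$\tfrac12S'(0)=\frac{\zeta_R'(-1)}\alpha-2m_0\log\alpha+\alpha\Big(\frac\gamma{12}-\frac18\Big)-\sum_\nu\nu\mu'(\nu).$$

Since $2m_1=-Q'(0)$ and $(\Gamma'/\Gamma)(-\frac12)=2-\gamma-2\log2$, we get

$$2m_1-\gamma m_0=\tfrac12S'(0)-2(1-\log2)m_0.$$

Comparison with the derivative of the definition of $E$ finishes the proof. ∎

### General corners

Near $p_j$, use the wedge coordinate $w=e^{\kappa_j}z^{\alpha_j}/\alpha_j$ and put $r=|w|$. Then $g=e^{2\psi_j}|dw|^2$. The bounds in (1) hold in the coordinate $w$ with a new $\delta>0$.

**Proposition 6.** *Let $f$ be smooth away from the $p_j$. Near $p_j$, let $f=A_j+B_j\log r+f_j$, where $f_j$ satisfies the same bounds as $\psi_j$. Then, for some $\varepsilon>0$, as $t\to0$,*

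$$\operatorname{Tr}(fe^{-t\Delta_g})=\mathcal L_t(f)+\sum_j\Big[\big(A_j+\tfrac12B_j\log t\big)m_0(\alpha_j)+B_jm_1(\alpha_j)\Big]+O(t^\varepsilon).$$

*In the setting of Theorem 1, this is uniform for $f=\sigma$ and $g=e^{2u\sigma}g_0$, $0\le u\le1$.*

*Proof.* Choose $\eta>0$ with $(4+\delta)\eta<\delta/2$, and put $R=t^{1/2-\eta}$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We split $f$ into the corner parts $\chi(r/R)f$ and an outer part. Every use of (H3) below has $d\gtrsim R$, so it costs $O(t^\infty)$.

*The outer part.* Decompose it using the cutoffs $\chi(r/\rho)-\chi(2r/\rho)$, where $\rho=2R,4R,\dots$ runs up to a small fixed size. There is one further piece, supported a fixed distance from the corners.

Divide the metric by $\rho^2$. The annular sectors $\rho/8\le r\le8\rho$, with their four corners rounded, then form a precompact family of smooth surfaces by (1). The rescaled weights are $O(|\log t|)$ in every $C^i$ norm. By (H3) and (H1), the piece at scale $\rho$ contributes its $\mathcal L_t$ with error $O(|\log t|\sqrt t/\rho)$. The further piece has error $O(\sqrt t)$. The total error is $O(t^\eta|\log t|)$.

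*A corner part.* Drop the index $j$. By (H3), we may replace $M$ by the sector $\Sigma=\{r<3R\}$.

Let $T_0$ be the inverse of the flat Dirichlet Laplacian on $\Sigma$. The inverse for $g$ is unitarily equivalent, by a multiplication operator, to $T_1=e^\psi T_0e^\psi$. In Hilbert–Schmidt norm, scaling gives

$$\|T_0\|_2+\|T_1\|_2\lesssim R^2,\qquad\|T_1-T_0\|_2\lesssim R^{2+\delta}.$$

The function $\vartheta(x)=e^{-t/(2x)}$ on $[0,\infty)$ vanishes at $0$ and has Lipschitz constant $O(1/t)$. Hence $\|\vartheta(T_i)\|_2\lesssim R^2/t$. Comparing matrix entries between an eigenbasis of $T_0$ and one of $T_1$ gives

$$\|\vartheta(T_1)-\vartheta(T_0)\|_2\le\operatorname{Lip}(\vartheta)\,\|T_1-T_0\|_2.$$

So the heat operators $\vartheta(T_i)^2$ differ by $O(R^{4+\delta}t^{-2})$ in trace norm.

On $r\ge t^2$ the weight is $O(|\log t|)$. The region $r<t^2$ contributes $O(t^2|\log t|)$ by (H2). We may therefore replace $g$ by the flat metric with error $O((R^{4+\delta}t^{-2}+t^2)|\log t|)$. This is $O(t^\varepsilon)$ by the choice of $\eta$.

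Dropping the remainder $f_j$ from the weight costs $O(R^{2+\delta}/t)$. Making the same two replacements in $\mathcal L_t$ costs $O(R^{2+\delta}t^{-1}|\log t|)$, by (1).

Finally, replace $\Sigma$ by the infinite wedge using (H3), and apply (2). The corner part contributes its $\mathcal L_t$, plus

$$\int_0^\infty\chi(y\sqrt t/R)\big(A+B\log(y\sqrt t)\big)q(y)\frac{dy}y+O(t^\varepsilon).$$

By Lemma 5, removing $\chi$ costs $O(t^\eta|\log t|)$. This proves the expansion.

For the family $e^{2u\sigma}g_0$, the data $\alpha_j,\kappa_j,\psi_j$ in (1) are affine in $u$. All the estimates are therefore uniform. ∎

## 3. Proof of Theorem 1

Proposition 6 with $f=1$ shows that $\zeta_g$ is regular at $0$. We now follow the variational method of [OPS, AR], with $g_u=e^{2u\sigma}g_0$.

Give $H_0^1(M)$ the conformally invariant Dirichlet inner product. For a density $\varrho$, let $T_\varrho$ be the operator on this space with quadratic form $\int\phi^2\varrho\,dA_*$. For $p>1$,

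$$\|T_\varrho\|_2^2=\iint\mathcal G(x,y)^2\varrho(x)\varrho(y)\,dA_*\,dA_*\lesssim\|\varrho\|_{L^p}^2.$$

The map $u\mapsto dA_{g_u}/dA_*$ is $C^1$ into $L^p$ for some $p>1$. So the corresponding operators $T_u$ form a $C^1$ family of Hilbert–Schmidt operators. Their eigenvalues are $1/\lambda_k(g_u)$.

For a polynomial $F$ divisible by $x^2$, we have $\partial_u\operatorname{Tr}F(T_u)=\operatorname{Tr}(F'(T_u)\dot T_u)$. This is bounded by $\sup|F'(x)/x|\,\|T_u\|_2\|\dot T_u\|_2$. By uniform approximation of $F'(x)/x$, the identity extends to $F(x)=x^s$ with $s>2$. Thus

$$\partial_u\zeta_{g_u}(s)=2s\sum_k\lambda_k^{-s}\int\sigma\phi_k^2\,dA_{g_u},$$

and so

$$\zeta_{g_1}(s)-\zeta_{g_0}(s)=\frac{2s}{\Gamma(s)}\int_0^1\!\!\int_0^\infty t^{s-1}\operatorname{Tr}(\sigma e^{-t\Delta_{g_u}})\,dt\,du.$$

The trace decays exponentially as $t\to\infty$, uniformly in $u$. Proposition 6 therefore continues this identity to $s=0$. Since $s/\Gamma(s)=s^2+\gamma s^3+O(s^4)$, the difference $\zeta_{g_1}'(0)-\zeta_{g_0}'(0)$ is the integral over $u\in[0,1]$ of

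$$\frac1{6\pi}\int\sigma\,d\omega_{g_u}+\frac1{4\pi}\int_{\partial M}\partial_n\sigma\,dl+\sum_j\big[2A_jm_0+B_j(2m_1-\gamma m_0)\big].$$

We have $\omega_{g_u}=(1-u)\omega_{g_0}+u\omega_{g_1}$ and $\partial_n\sigma\,dl=k_{g_1}dl_{g_1}-k_{g_0}dl_{g_0}$. This gives the two integrals in the theorem.

At a corner, $r=e^{\kappa_u}|z|^{\alpha_u}/\alpha_u$ and $\sigma=\dot\kappa+\dot\alpha\log|z|+O(|z|^\delta)$. Hence

$$B=\dot\alpha/\alpha_u,\qquad A=B\log\alpha_u+\alpha_u\,\partial_u(\kappa_u/\alpha_u).$$

By Lemma 5, the corner term equals

$$\dot\alpha E'(\alpha_u)+\frac{\kappa_1\alpha_0-\kappa_0\alpha_1}{12}\,(\alpha_u^{-2}-1).$$

Since $\int_0^1\alpha_u^{-2}du=1/(\alpha_0\alpha_1)$, the theorem follows. ∎

### Sectors

Let $S_\alpha$ be the unit sector of angle $\pi\alpha$, for any $\alpha>0$. Apply Theorem 1 to $|dz|^2$ and $|d(z^\alpha)|^2$ on the half-disc, with marked points $0,\pm1$. This gives

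$$\log\frac{\det S_1}{\det S_\alpha}=\frac{\alpha+\alpha^{-1}+3}{12}\log\alpha+\frac{\alpha-1}4+E(\alpha).$$

At the quarter disc, the derivative with respect to the angle is $\frac2{3\pi}-\frac\gamma{4\pi}$, in agreement with [AKR]. The value $\frac5{12\pi}-\frac\gamma{4\pi}$ stated in [AR, Theorem 3] omits the normal derivative term, which contributes $\frac1{4\pi}$.

### Polygons

Put $b_j=1-\alpha_j$ and $c_j=b_j/\alpha_j$. Sums over $j\ne k$ will always run over ordered pairs. We have

$$\sum_jb_j=2,\qquad\sum_jc_j=N-2,\qquad\sum_{k:\,k\ne j}(c_jb_k+b_jc_k)=Nb_j,\qquad\sum_{j\ne k}c_jb_k=N.\tag{3}$$

A Schwarz–Christoffel map $f:\mathbb D\to P$ satisfies $|f'(z)|=C\prod_j|z-z_j|^{-b_j}$ with $|z_j|=1$. Define $G$ by

$$N\log G=N\log C-\sum_{j\ne k}c_jb_k\log|z_j-z_k|.\tag{4}$$

Apply Theorem 1 to $g_0=|dz|^2$ and $g_1=|df|^2$, in charts with $\kappa_{0j}=0$. Here $\omega_{g_1}=0$, $\int\sigma\,d\omega_{g_0}=2\pi\log C$, and $\kappa_{1j}=\log C-\sum_{k:\,k\ne j}b_k\log|z_j-z_k|$. We obtain

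$$-\log\det P=\frac N{12}\log G+\sum_jE(\alpha_j)-\log\det\mathbb D-\frac12.\tag{5}$$

This is the Aurell–Salomonson formula [AS, K2]. The rest of the paper uses Theorem 1 only through (5).

By (5), $G=G(P)$ depends only on $P$. It is homogeneous of degree one, and on $\mathcal P(\alpha)$ it is a constant multiple of $(\det P)^{-12/N}$.

Formula (4) also holds for a map from the upper half-plane with finite prevertices $x_j$. Indeed, under a Möbius map $z=\varphi(x)$,

$$|z_j-z_k|=|x_j-x_k|\,|\varphi'(x_j)\varphi'(x_k)|^{1/2},$$

and $C$ becomes $C\prod_j|\varphi'(x_j)|^{-b_j/2}$. These changes cancel by (3).

## 4. Proof of Theorem 2

We show that the Hessian of $G$, as a function of the side lengths, is a sum of squares.

**Step 1: the side length map.** Let $X=\{x\in\mathbb R^n:x_1<\dots<x_n\}$. Let $\Phi(x)\in\mathcal P(\alpha)$ be the vector of side lengths of the polygon with prevertices $x_j$ and $C=1$. Its components are

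$$\ell_j(x)=\int_{x_j}^{x_{j+1}}\prod_k|t-x_k|^{-b_k}dt\qquad(j<n),$$

and $\ell_n$ is a fixed linear combination of these. The map $\Phi$ is translation invariant and homogeneous of degree $-1$. It is onto, by the Schwarz–Christoffel theorem and scaling.

It satisfies the classical Euler–Poisson–Darboux equations

$$(x_j-x_k)\,\partial_j\partial_k\Phi=b_k\,\partial_j\Phi-b_j\,\partial_k\Phi\qquad(j\ne k).\tag{6}$$

Indeed, $\prod_k(t-x_k)^{-b_k}$ satisfies them. For $j<n$, $\ell_j$ is a constant multiple of its integral over a Pochhammer contour, which can be held fixed locally in $x$.

For $v\in\mathbb R^n$, define

$$q_{jk}=\frac{v_j-v_k}{x_j-x_k},\qquad r_j=\sum_{k:\,k\ne j}b_kq_{jk},\qquad w_j=\sum_{k:\,k\ne j}b_k(x_j-x_k)q_{jk}^2.$$

Translation invariance gives $\sum_k\partial_j\partial_k\Phi=0$. Together with (6), this yields

$$\partial_v^2\Phi=-\sum_{j<k}(v_j-v_k)^2\partial_j\partial_k\Phi=-\partial_w\Phi.\tag{7}$$

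The map $\Phi$ is a submersion. This is classical (compare [DM]), and here is a proof. Suppose that a linear functional $\Lambda$ on the span of $\mathcal P(\alpha)$ satisfies $\nabla(\Lambda\Phi)=0$ at one point. By (6) and translation invariance, this gradient solves a homogeneous linear ODE along each segment in $X$. So it vanishes everywhere. Homogeneity then gives $\Lambda\Phi\equiv0$, and surjectivity gives $\Lambda=0$.

In particular, $G$ is smooth on $\mathcal P(\alpha)$, and every tangent vector has the form $\xi=\partial_v\Phi$.

**Step 2: the Hessian of $F=N\log G$.** By (4),

$$\hat F:=F\circ\Phi=-\sum_{j\ne k}c_jb_k\log|x_j-x_k|.$$

The chain rule and (7) give $DF(\xi)=-\sum_jc_jr_j$ and

$$D^2F(\xi,\xi)=\partial_v^2\hat F+\partial_w\hat F=\sum_{j\ne k}c_jb_k\Big(q_{jk}^2-\frac{w_j-w_k}{x_j-x_k}\Big).\tag{8}$$

For distinct $j,k,l$, put $\theta=(x_j-x_l)/(x_j-x_k)$. Then $q_{jk}=\theta q_{jl}+(1-\theta)q_{kl}$, so

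$$\theta q_{jl}^2+(1-\theta)q_{kl}^2=q_{jk}q_{jl}+q_{kl}(q_{jk}-q_{jl}).$$

Consequently,

$$\frac{w_j-w_k}{x_j-x_k}=(b_j+b_k)q_{jk}^2+\sum_{l:\,l\ne j,k}b_l\big[q_{jk}q_{jl}+q_{kl}(q_{jk}-q_{jl})\big].$$

Fix $j$, multiply by $b_k$, and sum over $k\ne j$. The terms $b_kb_lq_{kl}(q_{jk}-q_{jl})$ are antisymmetric in $k,l$, so they cancel. What remains is $b_j\sum_{k:\,k\ne j}b_kq_{jk}^2+r_j^2$. Since $c_j(1-b_j)=b_j$, equation (8) becomes

$$D^2F(\xi,\xi)=\sum_{j\ne k}b_jb_kq_{jk}^2-\sum_jc_jr_j^2.$$

**Step 3: completing the square.** Put

$$\bar r=\frac1N\sum_jc_jr_j,\qquad a_j=\frac{r_j-\bar r}{2\alpha_j}.$$

By (3), $\sum_jb_ja_j=\bar r$. Therefore, for every $j$,

$$\sum_{k:\,k\ne j}b_k(q_{jk}-a_j-a_k)=r_j-\bar r-2\alpha_ja_j=0.$$

Using this orthogonality,

$$\begin{aligned}\sum_{j\ne k}b_jb_k(q_{jk}-a_j-a_k)^2&=\sum_{j\ne k}b_jb_kq_{jk}^2-2\sum_jb_ja_jr_j\\&=D^2F(\xi,\xi)+\frac{DF(\xi)^2}N.\end{aligned}$$

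Since $G=e^{F/N}$, we have proved

$$D^2G(\xi,\xi)=\frac GN\sum_{j\ne k}b_jb_k\,(q_{jk}-a_j-a_k)^2\ \ge0.\tag{9}$$

**Step 4: the kernel.** Suppose (9) vanishes. Then $v_j-v_k=(a_j+a_k)(x_j-x_k)$ for all $j,k$. Summing this around any triple of indices shows that the points $(x_j,a_j)$ are collinear. Hence $v_j=p(x_j)$ for a real polynomial $p$ of degree at most two.

Such a vector generates real Möbius transformations of the prevertices, and these change the polygon only by a dilation. So $\xi$ is proportional to $\Phi(x)$.

Thus $G$ is strictly convex on every segment of $\mathcal P(\alpha)$ that does not lie in a ray from the origin. As $G$ is homogeneous of degree one, Theorem 2 follows. ∎

## 5. Proof of Theorem 3

For a convex polygon $P$, choose $f:\mathbb D\to P$ so that $(1-|z|^2)|f'(z)|$ is maximal at $z=0$. The maximum exists because this quantity tends to zero at the boundary. Then $C=|f'(0)|$ is the maximal conformal radius, so $C$ is at least the inradius $\rho$. Put

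$$U_j=\sum_{k:\,k\ne j}b_k\log\frac2{|z_j-z_k|}\ge0,\qquad U=\sum_jc_jU_j.$$

By (3) and (4),

$$N\log G=N\log(C/2)+U.\tag{10}$$

**Lemma 7.** *The perimeter satisfies $L\le\pi C(N+U)$.*

*Proof.* For $0<y<1$ we have $|(1-y)z_j-z_k|\ge|z_j-z_k|/2$. With the maximality of $C$, this gives

$$|f'((1-y)z_j)|\le C\min\big(y^{-1},\,e^{U_j}y^{\alpha_j-1}\big).$$

Integration gives $|f(z_j)-f(0)|\le C(1+U_j)/\alpha_j$.

By Cauchy's formula, $L$ is the integral over all directions of the support function of $P$ about $f(0)$. The vertex $f(z_j)$ is the support point on an arc of directions of length $\pi b_j$. Hence $L\le\pi C\sum_jc_j(1+U_j)\le\pi C(N+U)$. ∎

**Proof of (a).** We must minimize $G$. Either constraint bounds $L$ from below. By (10) and Lemma 7,

$$N\log G\ge N\log\frac L{2\pi(N+U)}+U.$$

So $U$ is bounded along a minimizing sequence, and the prevertices stay separated. Along a subsequence they converge to distinct points. The constraint determines $C$ continuously from them, so the limit is a minimizer.

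Suppose there were two distinct minimizers. Their Minkowski midpoint has strictly smaller $G$ by Theorem 2. In the perimeter problem it has the same perimeter. In the area problem its area is no smaller, by the classical Brunn–Minkowski inequality, and shrinking it decreases $G$ further. Both cases are contradictions.

**Proof of (b).** The $n$ cyclic shifts of the side length vector of $P$ describe congruent polygons in the same cone. Their average is $R_L$. Theorem 2 gives $G(R_L)<G(P)$, so $\det P<\det R_L$.

By the isoperimetric inequality for $n$-gons, $R_L$ is at least as large as $R_A$. Since $N>0$, formula (5) gives $\det R_L\le\det R_A$. This last inequality does not require $P$ to be equiangular.

**Proof of (c).** Write $H=-12\log\det$. Let $K$ denote constants depending only on $n$. For equiangular polygons,

$$\bar\alpha=\frac{n-2}n,\qquad N_0=\frac{4(n-1)}{n-2}\in(4,8].$$

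We also write $\bar\alpha$ for the constant vector. For general angles,

$$N-N_0=\sum_j\frac{(\alpha_j-\bar\alpha)^2}{\bar\alpha^2\alpha_j}\ge|\alpha-\bar\alpha|^2.\tag{11}$$

*Angles near $\bar\alpha$.* Let $V(\alpha)$ be the minimum of $H$ on $\mathcal P(\alpha)$ at perimeter one. We claim that $V$ is smooth near $\bar\alpha$.

Fix three prevertices. The other $n-3$ are local coordinates on the slice of perimeter one, since $\Phi$ is a submersion and Möbius motions give only dilations. The function $H$ is smooth in these coordinates and in $\alpha$. By (9) and Step 4, its Hessian on the slice is positive definite at the regular polygon. The implicit function theorem gives a smooth family of critical points for $\alpha$ near $\bar\alpha$. By convexity of $G$, these are the global minimizers. This proves the claim.

The function $V$ is invariant under cyclic shifts. So its differential on the hyperplane $\sum\alpha_j=n-2$ vanishes at $\bar\alpha$. Hence there is $\epsilon>0$ such that

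$$V(\alpha)\ge V(\bar\alpha)-K|\alpha-\bar\alpha|^2\qquad\text{for }|\alpha-\bar\alpha|\le\epsilon.$$

For these angles and $L\ge1$, scaling, (b) and (11) give

$$H(P)-H(R_L)\ge(N-N_0)\log L+V(\alpha)-V(\bar\alpha)\ge(\log L-K)|\alpha-\bar\alpha|^2.$$

Since $L\ge2\pi\rho$, this is positive for large $\rho$ unless $\alpha=\bar\alpha$. That case is (b).

*Angles away from $\bar\alpha$.* The function $E$ is smooth, $E(1)=0$, and $E(a)=O(1/a)$ as $a\to0$. So $|E(a)|\le K(a^{-1}-a)$ on $(0,1]$, and (5) gives

$$|H-N\log G|\le KN.\tag{12}$$

Lemma 7 and $N_0\le8$ give

$$N_0\log C\ge N_0\log L-8\log\big(\pi(N+U)\big)\ge N_0\log L-N-U-K.$$

Combine this with (10), (12) and $C\ge\rho$. Since $H(R_L)=N_0\log L+V(\bar\alpha)$, we obtain

$$H(P)-H(R_L)\ge(N-N_0)\log\rho-KN.$$

If $|\alpha-\bar\alpha|\ge\epsilon$, then (11) gives $N-N_0\ge N\epsilon^2/(8+\epsilon^2)$. The right side is therefore positive once $\rho$ exceeds a constant depending only on $n$.

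**Proof of (d).** Fix distinct prevertices on the unit circle. Let $\alpha_1\to0$ with the other angles equal, and choose $C$ so that the area is $A$.

Since $b_1\to1$ and $|z-z_1|^{-2}$ is not integrable on $\mathbb D$, Fatou's lemma gives

$$A/C^2=\int_{\mathbb D}\prod_j|z-z_j|^{-2b_j}\,dx\,dy\to\infty.$$

Thus $C\to0$. By (3) and (4), $\log G=\log C+O(1)$. Then (12) gives $H\le N(\log C+O(1))\to-\infty$, so $\det\to\infty$. ∎

## 6. Proof of Corollary 4

The case $n=3$ is Bean's theorem [B1], so let $n\ge4$. The left side is invariant under $GL_2(\mathbb R)$ and under scaling $F$. We may therefore take $F=\prod_j(x-x_jy)$. The substitution $x=ty$ turns the left side into

$$J=\prod_{j<k}|x_j-x_k|^{2/(n(n-1))}\int_{\mathbb R}\prod_j|t-x_j|^{-2/n}dt.$$

The reduction to real roots and the interpretation by polygons are due to Bean [B1, B2]. As a function of one root, $J$ extends continuously to the Riemann sphere and vanishes at the other roots. (At a collision, the integral grows at most logarithmically.) It is also subharmonic in each open half-plane. By the maximum principle, we can move the roots one at a time to distinct points of $\mathbb R\cup\{\infty\}$ without decreasing $J$. By invariance we may keep them finite.

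For real roots, (4) shows that $J=L(P)/G(P)$, where $P$ is the equiangular polygon with prevertices $x_j$. By Theorem 3(b), this ratio is greatest for the regular polygon, which corresponds to the stated form. Taking $C=1$ and the $n$th roots of unity as prevertices gives

$$\frac1G=n^{1/(n-1)},\qquad L=\int_0^{2\pi}|e^{in\theta}-1|^{-2/n}d\theta=2\pi\frac{\Gamma(1-2/n)}{\Gamma(1-1/n)^2}.$$

This is the stated bound. ∎
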